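\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Neu}{\mathrm{Neu}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\lper}{\lambda^{\per}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\di}{\,\mathrm{d}}
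\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp bounds for randomly curved waveguides]{Sharp bounds on the first eigenvalue of randomly curved quantum waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet Laplacian on segments of length $L$ of a planar strip which is bent by bumps of length $a$ with random amplitudes in $[0,\kappa]$. Borisov and Veseli\'c showed that for $a<\pi^3/32$ and $\kappa\lesssim L^{-11/2}$ the first eigenvalue rises at least linearly when the amplitudes are lowered from their maximum. We compute this rise to leading order, uniformly in $L$. The linear bound turns out to hold precisely for $\kappa\lesssim L^{-1}$. We find its best constant and its substitute for longer segments. The restriction on $a$ cannot be removed: the bound holds for all bump shapes and all periods if and only if $a\le a_*$, where $a_*\in(5,2\pi)$ is determined by an explicit matrix. We deduce two-sided Lifshitz type bounds at fixed small disorder, and we prove an initial scale bound which needs no condition on the bump.
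\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the ground state energy of a long piece of a randomly curved waveguide. The waveguide is a planar strip of width $\pi$ along the graph of a sum of bumps. There is one bump in each periodicity cell, and its amplitude is a random number between $0$ and $\kappa$. Bending lowers the spectrum \cite{GJ,DE}, so one expects the lowest energy when every amplitude equals $\kappa$. We ask when this is true, and how much higher the energy of any other configuration is.

The question comes from the theory of Anderson localization. A multiscale analysis starts from an \emph{initial scale estimate}, which says that a long segment rarely has an eigenvalue close to the bottom of the spectrum. Bounds of this kind, or the related Lifshitz tails, are known for waveguides with random width \cite{KS00}, random twist \cite{KKR} and random Robin conditions \cite{ACNT}. In the case of random curvature the quadratic form is not monotone in the amplitudes, and the energy shift is only of second order in $\kappa$.

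The model was introduced by Borisov and Veseli\'c \cite{BV13}. For bumps of length $a<\pi^3/32\approx0.97$ they bounded the rise of the first eigenvalue from below by a multiple of the mean defect of the amplitudes, provided that $\kappa\le\delta L^{-11/2}$. The best later result we know is due to Borisov, T\"aufer and Veseli\'c \cite{BTV}. It concerns abstract perturbations, assumes that a certain one-cell constant is positive, and has the exponent $4$ in place of $11/2$.

We bring this theorem into its optimal form. The correct exponent is $1$. Beyond that range the linear bound is false, and we prove a modified bound which holds for all $L$ at fixed small $\kappa$. We identify the best constant and the exact range of $a$. For long bumps of changing sign the maximal amplitudes need not minimize the energy, however weak the disorder. The bounds come from a reduction to a one-dimensional problem, with an error that does not depend on $L$.

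Sections \ref{s:det} and \ref{s:prob} contain the results, and Section \ref{s:comp} relates them and the methods to the literature. The remaining sections contain the proofs. Wegner estimates and localization are not treated here.

\section{Main deterministic results}\label{s:det}

Let $l\ge1$ and $0<a\le l$. A \emph{profile} is a real function $g\in C^4(\RR)$ with $\supp g\subset[0,a]$ and $\|g\|_{C^4}=1$. For $\kappa>0$ and a configuration $\rho=(\rho_j)$ with $\rho_j\in[0,\kappa]$ put
\[
g_j:=g(\cdot-jl),\qquad G:=\sum_j\rho_jg_j .
\]
A point of the waveguide has coordinates $(x,y)$, $0<y<\pi$, if it is reached from $(x,G(x))$ by moving the distance $y$ along the upward normal of the graph. The Euclidean metric becomes $P_\rho^2\di x^2+\mathrm{d}y^2$ with
\begin{equation}\label{P}
P_\rho=(1+G'^2)^{1/2}-\frac{y\,G''}{1+G'^2}.
\end{equation}
We call $\kappa$ \emph{admissible} if $P_\rho>0$ on $\RR\times[0,\pi]$ for all configurations. Every small $\kappa$ is admissible.

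A segment of $N$ cells corresponds to $\Pi_N:=(0,L)\times(0,\pi)$, where $L:=Nl$. The Dirichlet integral and the squared norm are
\[
\fh_\rho[u]:=\int_{\Pi_N}\big(P_\rho^{-1}u_x^2+P_\rho u_y^2\big),\qquad
\|u\|_\rho^2:=\int_{\Pi_N}P_\rho u^2 .
\]
Trial functions $u$ are real, belong to $H^1(\Pi_N)$ and vanish for $y=0,\pi$. Let $\lambda^\circ(\rho,N)$ be the first eigenvalue with periodic conditions at $x=0,L$. Put $\lper(\kappa):=\lambda^\circ(\kappa,1)$, and let $\psi^\per>0$ be the corresponding $l$-periodic eigenfunction. The eigenvalue studied in \cite{BV13} is the one with Mezincescu conditions \cite{M} at the ends:
\begin{equation}\label{lambda}
\lambda(\rho,N):=\min_{u\ne0}\frac{\fh_\rho[u]+\int_0^\pi h(y)\big(u(0,y)^2-u(L,y)^2\big)\di y}{\|u\|_\rho^2},
\qquad h:=\frac{\psi^\per_x(0,\cdot)}{\psi^\per(0,\cdot)} .
\end{equation}
The boundary term vanishes for periodic $u$, so $\lambda(\rho,N)\le\lambda^\circ(\rho,N)$. We abbreviate
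\[
\eps_j:=\kappa-\rho_j,\qquad S:=\frac{\kappa}{L}\sum_{j=0}^{N-1}\eps_j,\qquad \zeta:=\kappa\sqrt l .
\]

Our constants are defined by means of the operator
\begin{equation}\label{R}
\cR:=\sum_{n=1}^\infty w_n\Big(-\frac{\mathrm d^2}{\mathrm dx^2}+q_n^2\Big)^{-1},\qquad
q_n:=\sqrt{4n^2-1},\qquad w_n:=\frac{64n^2}{\pi^2q_n^4},
\end{equation}
on the real line. The weights come from the transverse mode $\phi(y):=\sqrt{2/\pi}\sin y$. Indeed $\phi'=\sum_n\sqrt{w_n}\sqrt{2/\pi}\sin 2ny$, and so $\sum w_n=1$. We write $\cR_t^\per$, $\cR_t^\Neu$, $\cR_t^\Dir$ for the same sum on $(0,t)$ with periodic, Neumann or Dirichlet conditions. With $\la\cdot,\cdot\ra$ the $L_2$ product in $x$, set
\[
\sigma:=\la g'',\cR_l^\per g''\ra,\qquad \nu:=\la g'',\cR_l^\Neu g''\ra,\qquad \tau:=2\sigma-\nu .
\]
Note that $0<\sigma\le\nu\le a/3$.

\begin{theorem}\label{t:main}
\textup{(i)} Let $\tau>0$. There are $C,\delta>0$, depending only on $a$ and on a positive lower bound for $\tau$, such that for $\zeta\le\delta$, all $N\in\NN$ and all $\rho\in[0,\kappa]^N$
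\begin{equation}\label{main}
(1-C\zeta)\,\frac{\tau S}{1+\tau SL^2}\le\lambda(\rho,N)-\lper(\kappa)\le(1+C\zeta)\,2\sigma S .
\end{equation}
In particular,
\begin{equation}\label{linear}
\lambda(\rho,N)-\lper(\kappa)\ge(1-C\zeta N)\,\tau\,\frac{\kappa}{L}\sum_{j=0}^{N-1}(\kappa-\rho_j)
\qquad\text{if}\quad \zeta N=\frac{\kappa L}{\sqrt l}\le\delta .
\end{equation}

\textup{(ii)} There are $C,\delta>0$, depending only on $a$, such that the following holds for every profile and $\zeta\le\delta$. For $N=1$ and $\rho_0=0$,
\begin{equation}\label{opt1}
\lambda(\rho,1)-\lper(\kappa)\le(\tau+C\zeta)S .
\end{equation}
For each $N\ge2$ there is a configuration with $S>0$ and
\begin{equation}\label{opt2}
\lambda(\rho,N)-\lper(\kappa)\le C(\zeta N)^{-2}S .
\end{equation}
\end{theorem}

By \eqref{opt1}, no bound $\lambda-\lper\ge cS$ with $c>\tau$ holds for all $N$ and all sufficiently small $\kappa$. Thus $\tau$ is the best constant, and $\tau>0$ is necessary and sufficient for a linear bound with a positive constant. By \eqref{opt2}, every such bound fails once $\kappa L/\sqrt l$ is large. So the range in \eqref{linear} is optimal as well.

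Next we decide when $\tau>0$. Put $k_m:=2\pi m/a$, and let $T(a)$ be the operator in $\ell^2(\NN)$ with entries
\begin{equation}\label{T}
T_{nm}(a):=\frac1{k_m^2+q_n^2}\bigg(\frac{4w_nq_n^3\tanh(q_na/2)}{a\,\Gamma(k_m)}\bigg)^{1/2},
\qquad \Gamma(k):=\sum_{n=1}^\infty\frac{w_nk^2}{k^2+q_n^2}.
\end{equation}

\begin{theorem}\label{t:a}
The equation $\|T(a)\|=1$ has exactly one solution $a_*$, and $5<a_*<2\pi$.
\begin{enumerate}[\upshape(i)]
\item If $a\le a_*$, then $\inf_{l}\tau>0$ for every profile.
\item If $l=a>a_*$, there is a profile with $\tau<0$. If $l=a$ is large enough, there is even a profile with $\lambda^\circ((\kappa,0),2)<\lper(\kappa)$ for all small $\kappa$.
\item Let $a$ be arbitrary. If $l\ge2a$, or $g$ does not change sign, or $g(a-x)\equiv g(x)$, then $\tau\ge\la g'',\cR_a^\Dir g''\ra>0$.
\end{enumerate}
\end{theorem}

In cases (i) and (iii) the constants $C,\delta$ of Theorem \ref{t:main} are therefore independent of $l$. The second statement in (ii) shows that the failure for long bumps is not just an effect of the ends: removing every other bump lowers the spectral bottom of the infinite waveguide.

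Theorem \ref{t:main} follows from a reduction which is valid for every profile. Let $B_{jk}:=\la g_j'',\cR_L^\Neu g_k''\ra$ for $0\le j,k<N$. Neumann decoupling of the cells increases each resolvent in \eqref{R}, hence
\begin{equation}\label{B}
0\le B\le\nu\,\mathrm I
\end{equation}
as matrices. For $f\in H^1(0,L)$ and $s\in\RR$ put $f_j:=f(jl)$ and
\[
\fe_s[f]:=\|f'\|^2+(2\sigma+s)\kappa\sum_j\eps_jf_j^2-\sum_{j,k}B_{jk}\eps_j\eps_kf_jf_k,
\qquad \cE_s:=\min_{\|f\|=1}\fe_s[f].
\]

\begin{theorem}\label{t:red}
There are $C,\delta>0$, depending only on $a$, such that for $\zeta\le\delta$, all $N$ and all $\rho\in[0,\kappa]^N$
\begin{equation}\label{red}
\cE_{-C\zeta}-C\zeta|\cE_{-C\zeta}|\le\lambda(\rho,N)-\lper(\kappa)\le\cE_{C\zeta}+C\zeta|\cE_{C\zeta}| .
\end{equation}
If $\tau>0$, then $\lambda(\rho,N)-\lper(\kappa)=(1+O(\zeta))\,\cE_0$ uniformly in $N$ and $\rho$, with constants as in Theorem \ref{t:main}\,\textup{(i)}.
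\end{theorem}

The last deterministic result concerns coupling which is not small. A single cell still decides the matter, but the condition $\tau>0$ no longer suffices.

\begin{theorem}\label{t:large}
\textup{(i)} Let $\kappa$ be admissible. Suppose that $\lambda(r,1)-\lper(\kappa)\ge c_0(\kappa-r)$ for some $c_0>0$ and all $r\in[0,\kappa]$. Then $\lambda(\rho,N)-\lper(\kappa)\ge cS/(1+SL^2)$ with $c>0$ independent of $N$ and $\rho$.

\textup{(ii)} There are $a$, $l$, a profile $g\ge0$, an admissible $\kappa$ and $r\in(0,\kappa)$ with $\lper(r)<\lper(\kappa)$.
\end{theorem}

\section{Probability of low lying eigenvalues}\label{s:prob}

Now let $\rho=\kappa\omega$, where the $\omega_j$ are independent and have a common law $\mu$ on $[0,1]$ which is not a point mass. The constants in this section depend only on $g$, $a$, $l$ and $\mu$.

\begin{theorem}\label{t:lif}
Let $\tau>0$. There are $\kappa_0,c,C>0$ such that for $\kappa\le\kappa_0$, $N\in\NN$ and $0<E\le c\kappa^2$
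\[
\mu\big([1-cE\kappa^{-2},1]\big)^{Cn_*}\le\PP\big(\lambda(\kappa\omega,N)-\lper(\kappa)\le E\big)\le Ne^{-cn_*},
\qquad n_*:=\min\{N,E^{-1/2}\}.
\]
\end{theorem}

\begin{remark}
The choice $E=N^{-1/2}$ gives
\begin{equation}\label{ilse}
\PP\big(\lambda(\kappa\omega,N)-\lper(\kappa)\le N^{-1/2}\big)\le Ne^{-cN^{1/4}}
\qquad\text{for}\quad c^{-1/2}N^{-1/4}\le\kappa\le\kappa_0 .
\end{equation}
The power $N^{1/4}$ in the exponent is optimal when $\mu(\{1\})>0$. The lower limit for $\kappa$ is of optimal order, because $\lambda-\lper\le C\kappa^2$ by \eqref{main}.
\end{remark}

For a general profile $\lper(\kappa)$ may be the wrong reference energy, by Theorem \ref{t:a}\,(ii). The right one is
\[
\lambda_*(\kappa):=\inf\big\{\lambda^\circ(\kappa\omega,N):\ N\in\NN,\ \omega\in(\supp\mu)^N\big\}.
\]
This is almost surely the spectral bottom of the infinite waveguide. Indeed, a compactly supported function is a trial function for some periodic configuration. Conversely, almost every $\omega$ approximates a given periodic sequence in $\supp\mu$ on arbitrarily long stretches, and there one can use a cut-off of the periodic ground state.

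\begin{theorem}\label{t:gen}
Let $g$ be any profile. There are $\kappa_0,c,C>0$ such that for $\kappa\le\kappa_0$, $N\in\NN$ and $0<E\le c\kappa^2$
\[
\PP\big(\lambda^\circ(\kappa\omega,N)-\lambda_*(\kappa)\le E\big)\le CN\exp\Big(-c\min\Big\{N,\ \frac1\kappa\log\frac{\kappa^2}{E}\Big\}\Big).
\]
\end{theorem}

The same bound follows for Dirichlet conditions at the ends. For $E=N^{-1/2}$ and fixed $\kappa$ it decays like a power of $N$ whose exponent is of order $1/\kappa$. We do not know whether the rate $E^{-1/2}$ of Theorem \ref{t:lif} persists at $\lambda_*(\kappa)$ for all profiles with $\tau\le0$.

\section{Comparison with earlier results}\label{s:comp}

\subsection{The results of \cite{BV13} and \cite{BTV}}

Theorem 2.1 of \cite{BV13} states that
\[
\lambda(\rho,N)-\lper(\kappa)\ge\frac4{\pi^2}\Big(\frac{\pi^3}{32}-a\Big)\|g'\|^2\,S
\qquad\text{for}\quad a<\frac{\pi^3}{32},\quad\kappa\le\delta L^{-11/2}.
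\]
Theorem 3.1 there bounds the probability in \eqref{ilse} by $N^{1-1/\gamma}e^{-cN^{1/\gamma}}$, where $\gamma>22$ and $N^{-1/4}\lesssim\kappa\lesssim N^{-11/(2\gamma)}$.

The paper \cite{BTV} treats abstract cell-wise perturbations of a layer. In its Case II the spectrum expands quadratically, as it does here. For that case it proves a linear lower bound for large $N$ and coupling below $c_0N^{-4}$. The hypothesis is the positivity of a constant built from a periodic and a Neumann cell problem. For amplitudes starting at $0$ this constant is the abstract counterpart of $\tau/l$, so the combination $2\sigma-\nu$ goes back to \cite{BTV}. The papers \cite{BV11,BGV} deal with the opposite situation, in which the unperturbed operator has the lowest energy.

\subsection{Comparison of results and methods}

\begin{enumerate}[(i)]
\item For the curved waveguide the exponents $11/2$ and $4$ are replaced by the optimal exponent $1$. The estimates \eqref{main} and \eqref{red} need no relation between $\kappa$ and $N$.
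\item The condition $\tau>0$ is shown to be necessary. The range $a<\pi^3/32$ is replaced by the exact range $a\le a_*$, and by no restriction for the profiles in Theorem \ref{t:a}\,(iii).
\item In \eqref{ilse} the number $\gamma>22$ becomes $4$, and $\kappa$ may stay fixed as $N\to\infty$. For arbitrary profiles, in the window of \cite{BV13}, Theorem \ref{t:gen} gives the bound $CN\exp(-cN^{11/(2\gamma)})$ for $\lambda^\circ$ at the true spectral bottom.
\item The proof in \cite{BV13} expands in a reduced resolvent whose norm is of order $L^2$. We invert only on the higher transverse modes, where the gap does not depend on $L$.
\item Several tools are borrowed. The ground state transform and the associated bracketing are those of \cite{KSi,M}. Sums over transverse modes like \eqref{R} occur in the weak bending expansion of \cite{DE}. The passage from one cell to many in Theorem \ref{t:large}\,(i) follows an idea used for non-monotone potentials in \cite{KN,KLNS}; see \cite{Sh} for a version with Mezincescu conditions.
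\end{enumerate}

\section{Probabilistic estimates: Proof of Theorems \ref{t:lif} and \ref{t:gen}}\label{s:probproof}

We use Hoeffding's inequality in the following form. The average of $n$ i.i.d.\ variables in $[0,1]$ with mean $m$ is below $m/2$ with probability at most $e^{-nm^2/2}$. Given $1\le n\le N$, we cut the segment into \emph{blocks} of at least $n$ and at most $2n$ consecutive cells.

\begin{proof}[Proof of Theorem \ref{t:lif}]
The boundary terms in \eqref{lambda} of adjacent blocks cancel. Hence $\lambda(\kappa\omega,N)$ is at least the smallest of the first eigenvalues of the blocks. Let $m:=\EE(1-\omega_0)>0$. Outside an event of probability at most $Ne^{-nm^2/2}$, every block has $S\ge\kappa^2m/(2l)$. In that case \eqref{main} gives
\[
\lambda(\kappa\omega,N)-\lper(\kappa)\ge2c_1\min\{\kappa^2,n^{-2}\}
\]
with some $c_1>0$. For $E\le c_1\kappa^2$ and $n:=\min\{N,\lfloor(c_1/E)^{1/2}\rfloor\}$ the right side exceeds $E$. This proves the upper bound.

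For the lower bound let $n:=\min\{N,\lceil4E^{-1/2}\rceil\}$ and $t:=E/(16\sigma\kappa^2)$. Suppose that $1-\omega_j\le t$ for $0\le j<n$. If $n=N$, test $\fe_0$ with $f=1$. Otherwise take $f=\cos(\pi x/(2nl))$ on $[0,nl]$ and $f=0$ elsewhere. In both cases $\cE_0\le E/4+4\sigma\kappa^2t=E/2$. By Theorem \ref{t:red}, $\lambda-\lper\le2\cE_0\le E$. The event we used has probability $\mu([1-t,1])^n$.
\end{proof}

For Theorem \ref{t:gen} we need to compare two arbitrary periodic configurations. Let $b_j:=\la g_j'',\cR g''\ra$. The kernel $\sum_nw_ne^{-q_n|x-t|}/(2q_n)$ of $\cR$ decays exponentially, and its periodization is the kernel of $\cR_l^\per$. Thus
\[
b_j=b_{-j},\qquad b_0>0,\qquad \sum_j|b_j|<\infty,\qquad \sum_jb_j=\sigma .
\]
The next lemma is proved in Section \ref{s:prelim}. Its constants depend only on $l$.

\begin{lemma}\label{l:two}
Let $\kappa$ be small, and let $\rho,\tilde\rho$ be $N$-periodic configurations. There are weights $p_0,\dots,p_{N-1}>0$ with $\sum p_j=l^{-1}+O(\kappa)$ and $p_j/p_k\le e^{C\kappa|j-k|}$ such that
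\[
\lambda^\circ(\rho,N)-\lambda^\circ(\tilde\rho,N)=\sum_{j=0}^{N-1}p_j(\tilde\rho_j-\rho_j)\Big[\sum_{k\in\ZZ}b_{j-k}(\rho_k+\tilde\rho_k)+O(\kappa^2)\Big].
\]
In particular, for $N=1$, $\rho=0$ and $\tilde\rho=\kappa$,
\begin{equation}\label{second}
\lper(\kappa)=1-\kappa^2\sigma/l+O(\kappa^3).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:gen}]
We show that local changes lower the energy of a typical configuration by a definite amount. Fix $s_-<s_+$ in $\supp\mu$. Choose $M\in\NN$ and $t>0$ with
\[
2t\sum_k|b_k|+2\sum_{|k|>M}|b_k|\le\tfrac12b_0(s_+-s_-).
\]
Let $2M+1\le n\le N$. In each block select $\lfloor n/(2M+1)\rfloor$ disjoint groups of $2M+1$ consecutive cells. Mark the central cell of a group if $|\omega_k-s_-|\le t$ throughout the group. These events are independent and have the same positive probability. Hence, outside an event of probability at most $Ne^{-cn}$, the marked cells make up at least a fixed fraction of every block.

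Define $\tilde\omega$ by replacing $\omega_j$ with $s_+$ in each marked cell, and extend $\omega$ and $\tilde\omega$ with period $N$. For marked $j$ we have $\tilde\omega_j-\omega_j\ge(s_+-s_-)/2$ and
\[
\sum_kb_{j-k}(\omega_k+\tilde\omega_k)\ge2\sigma s_-+b_0(s_+-s_-)-\tfrac12b_0(s_+-s_-)\ge\tfrac12b_0(s_+-s_-).
\]
Almost surely $\lambda^\circ(\kappa\tilde\omega,N)\ge\lambda_*(\kappa)$. The weights within a block differ at most by a factor $e^{2C\kappa n}$. So, outside the exceptional event, Lemma \ref{l:two} yields
\[
\lambda^\circ(\kappa\omega,N)-\lambda_*(\kappa)\ge c\kappa^2\sum_{j\text{ marked}}p_j\ge c_1\kappa^2e^{-C_1\kappa n}.
\]
Take $n:=\min\{N,\lfloor(2C_1\kappa)^{-1}\log(\kappa^2/E)\rfloor\}$. The right side is then at least $c_1\kappa\sqrt E$, which exceeds $E$ if $E<c_1^2\kappa^2$. If this $n$ is smaller than $2M+1$, the theorem holds trivially for large $C$.
\end{proof}

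\section{Deterministic bounds: Preliminaries}\label{s:prelim}

We write $(\cdot,\cdot)$ and $\|\cdot\|_y$ for the product and the norm in $L_2(0,\pi)$. Applied to functions of $(x,y)$, they give functions of $x$. Put $u^\perp:=u-(u,\phi)\phi$ and $I_j:=[jl,jl+a]$.

Let $Q_x:=[x-1,x+1]\times[0,\pi]$ and $Q_x':=[x-2,x+2]\times[0,\pi]$. For a uniformly elliptic operator $\mathcal L$ with coefficients bounded in $C^1$, and for $u$ vanishing at $y=0,\pi$, the Schauder estimate and the local maximum principle \cite[Chapters 6 and 9]{GT} give
\begin{equation}\label{schauder}
\|u\|_{C^{2,1/2}(Q_x)}\le C\big(\|\mathcal Lu\|_{C^{0,1/2}(Q_x')}+\|u\|_{L_2(Q_x')}\big).
\end{equation}
Writing $u(x,y)=y\int_0^1u_y(x,ty)\di t$, and similarly near $y=\pi$, we also have
\begin{equation}\label{quot}
\|u/\phi\|_{C^1(Q_x)}\le C\|u\|_{C^2(Q_x)} .
\end{equation}
Since $P_\rho\in C^2$, periodic ground states are $C^{2,1/2}$ up to the boundary. By \eqref{quot} and Hopf's lemma, for every admissible $\kappa$ the function
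\[
\theta:=\psi^\per/\phi
\]
is $C^1$ and positive on the closed strip. In particular $h$ is bounded.

The first lemma describes periodic ground states uniformly in the period.

\begin{lemma}\label{l:gs}
Let $\kappa$ be small and $\rho$ be $N$-periodic. Let $\psi>0$ be the periodic eigenfunction for $\Lambda:=\lambda^\circ(\rho,N)$, and $F:=(\psi,\phi)$. Then, with absolute constants,
\begin{gather}
|\Lambda-1|\le C\kappa^2,\qquad |F'|\le C\kappa F,\qquad \|\psi^\perp\|_{C^2(Q_x)}\le C\kappa F(x),\label{gs1}\\
(\psi,\phi')=-F\cdot\big(\cR G''+O(\kappa^2)\big).\label{gs2}
\end{gather}
If $N=1$, then moreover $|F'|\le Ca\kappa^2F$.
\end{lemma}

\begin{proof}
Since $P:=P_\rho=1+O(\kappa)$, we have $\Lambda=1+O(\kappa)$. The eigenvalue equation reads
\begin{equation}\label{Phi}
(-\Delta-1)\psi=\Phi:=(P^{-2}-1)\psi_{xx}-P^{-3}P_x\psi_x+P^{-1}P_y\psi_y+(\Lambda-1)\psi ,
\end{equation}
and the coefficients on the right are $O(\kappa)$ in $C^1$. Define
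\[
M(x):=\max_te^{-|x-t|}\|\psi(t,\cdot)\|_y,\qquad M_F(x):=\max_te^{-|x-t|}F(t).
\]
Both functions change at most by a factor $e^{|x-t|}$ between $x$ and $t$. By \eqref{schauder}, $\|\psi\|_{C^{2,1/2}(Q_x)}\le CM(x)$, and hence $\|\Phi\|_{C^{0,1/2}(Q_x)}\le C\kappa M(x)$.

On the orthogonal complement of $\phi$ let $A:=(-\partial_y^2-1)^{1/2}\ge\sqrt3$. As $\psi$ is bounded, separation of variables in \eqref{Phi} gives
\begin{equation}\label{sep}
F''=-(\Phi,\phi),\qquad \psi^\perp(x,\cdot)=\int_\RR(2A)^{-1}e^{-A|x-t|}\Phi^\perp(t,\cdot)\di t .
\end{equation}
Because $\sqrt3>1$, it follows that $\|\psi^\perp\|_y\le C\kappa M$. Then \eqref{schauder} and \eqref{sep} show
\[
\|\psi^\perp\|_{C^2(Q_x)}+|F''(x)|\le C\kappa M(x).
\]
From $\|\psi\|_y\le F+C\kappa M$ we get $M\le M_F+C\kappa M$, so $M\le2M_F$.

We claim that $M_F=F$. Taylor's formula and $F(x\pm2)>0$ give $|F'|\le F/2+C\kappa M_F$. Suppose that the maximum defining $M_F(x)$ is attained at some $t\ne x$. Then $|F'(t)|=F(t)$ and $M_F(t)\le e^{|x-t|}M_F(x)=F(t)$. For small $\kappa$ this is a contradiction. The claim follows, and with it the last bound in \eqref{gs1} and $F''=O(\kappa F)$.

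Let $z:=F'/F$. Insert $\psi=F\phi+\psi^\perp$ into $\Phi$ and use $P_y/P=-G''+O(\kappa^2)$. This gives
\begin{equation}\label{Phi2}
\Phi=F\cdot\big[(\Lambda-1)\phi-G''\phi'+O(\kappa|z|+\kappa^2)\big].
\end{equation}
Since $(\phi',\phi)=0$, we obtain
\begin{equation}\label{ricc}
F''/F=z'+z^2=1-\Lambda+O(\kappa|z|+\kappa^2).
\end{equation}
Evaluating \eqref{ricc} at a maximum and at a minimum of $F$, we find $|\Lambda-1|\le C\kappa^2$. At a maximum of $|z|$ it gives $z^2\le C\kappa|z|+C\kappa^2$, so $|z|\le C\kappa$. This proves \eqref{gs1}.

Now $\Phi^\perp=-F\cdot(G''\phi'+O(\kappa^2))$ by \eqref{Phi2}. We insert this into \eqref{sep} and take the product with $\phi'$. The function $((2A)^{-1}e^{-A|x-t|}\phi',\phi')$ is the kernel of $\cR$, and $|F(t)/F(x)-1|\le C\kappa|x-t|e^{|x-t|}$. This yields \eqref{gs2}.

Finally let $N=1$. On $[0,a]$ we have $|z'|\le C\kappa^2$ by \eqref{ricc}. On $[a,l]$ the function $z$ solves the autonomous equation $z'=1-\Lambda-z^2$. So it is monotone there and lies between $z(a)$ and $z(l)=z(0)$. The oscillation of $z$ is therefore at most $Ca\kappa^2$, and $z$ has a zero.
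\end{proof}

The second lemma describes how the form changes with the amplitudes. For two configurations $\rho,\tilde\rho$ and a number $\Lambda=1+O(\kappa^2)$ define the function of $x$
\[
\ft(u_1,u_2):=\int_0^\pi\Big[(P_\rho^{-1}-P_{\tilde\rho}^{-1})\,\partial_xu_1\partial_xu_2+(P_\rho-P_{\tilde\rho})(\partial_yu_1\partial_yu_2-\Lambda u_1u_2)\Big]\di y .
\]
It vanishes outside the intervals $I_j$.

\begin{lemma}\label{l:cross}
Let $\kappa$ be small and $u_i=F_i(x)\phi+v_i$, $i=1,2$, where $v_i$ vanishes for $y=0,\pi$ but need not be orthogonal to $\phi$. Put $n_i:=\|\partial_xu_i\|_y+\|\partial_yv_i\|_y+\kappa|F_i|$. Then on $I_j$
\[
\ft(u_1,u_2)=(\tilde\rho_j-\rho_j)\Big[-g_j''\big(F_1\cdot(u_2,\phi')+F_2\cdot(u_1,\phi')\big)+O(n_1n_2)\Big].
\]
\end{lemma}

\begin{proof}
By \eqref{P}, $P_\rho-P_{\tilde\rho}=\alpha(x)+y\beta(x)$, where $\alpha=O(|\tilde\rho_j-\rho_j|)$ and $\beta=(\tilde\rho_j-\rho_j)(g_j''+O(\kappa^2))$. Also $\|v_i\|_y\le\|\partial_yv_i\|_y$. Hence the term with the $x$-derivatives, the term with $\Lambda-1$, and the term bilinear in $v_1,v_2$ belong to the remainder. For $v$ vanishing at $y=0,\pi$, integration by parts gives
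\[
\int_0^\pi(\alpha+y\beta)(\phi'v_y-\phi v)\di y=-\beta\cdot(v,\phi').
\]
We apply this to $v=\phi$, $v_1$, $v_2$, and use $(\phi,\phi')=0$ and $(v_i,\phi')=(u_i,\phi')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:two}]
Let $\psi,\tilde\psi$ be the two ground states, and $F,\tilde F$ their coefficients from Lemma \ref{l:gs}. Test each eigenvalue equation with the other eigenfunction and subtract. With $\Lambda=\lambda^\circ(\tilde\rho,N)$ this gives
\[
\big(\lambda^\circ(\rho,N)-\lambda^\circ(\tilde\rho,N)\big)J=\int_0^L\ft(\psi,\tilde\psi)\di x,\qquad J:=\int_{\Pi_N}P_\rho\psi\tilde\psi .
\]
Put $p_j:=F(jl)\tilde F(jl)/J$. The stated properties of the weights follow from \eqref{gs1}. Apply Lemma \ref{l:cross} with $F_1=F$ and $F_2=\tilde F$, so that $n_1n_2=O(\kappa^2F\tilde F)$. It remains to insert \eqref{gs2} and to use $F\tilde F=Jp_j(1+O(\kappa))$ on $I_j$ and $\la g_j'',\cR G''\ra=\sum_kb_{j-k}\rho_k$.
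\end{proof}

\section{Deterministic bounds: Proof of Theorems \ref{t:main}, \ref{t:red} and \ref{t:large}}\label{s:detproof}

In this section $\psi:=\psi^\per$ is normalized by $F(0)=1$, and the index $\kappa$ stands for the constant configuration. Let $\fq_\rho[u]$ be the numerator in \eqref{lambda} minus $\lper(\kappa)\|u\|_\rho^2$, so that
\[
\lambda(\rho,N)-\lper(\kappa)=\min_{u\ne0}\fq_\rho[u]/\|u\|_\rho^2 .
\]
Every trial function has a unique representation
\[
u=\theta\cdot(f(x)\phi+W),\qquad (W,\phi)=0,
\]
and all $f\in H^1(0,L)$ and all trial functions $W$ with $(W,\phi)=0$ occur. Put
\[
D[W]:=\int_{\Pi_N}\big(|\nabla W|^2-W^2\big),\qquad K:=\|f'\|^2+D[W],\qquad V:=\kappa\sum_j\eps_jf_j^2 .
\]
Let $K_j$ be the contribution of the $j$-th cell to $K$. Since $\|W_y\|_y^2\ge4\|W\|_y^2$, we have $D[W]\ge3\|W\|^2$, and $K_j$ controls the squared $H^1$ norm of $W$ in that cell.

Let $v:=u/\psi=(f\phi+W)/\phi$. If $u$ vanishes near $y=0,\pi$, integration by parts gives
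\[
\fq_\kappa[u]=\int_{\Pi_N}\theta^2\phi^2\big(P_\kappa^{-1}v_x^2+P_\kappa v_y^2\big),\qquad
K=\int_{\Pi_N}\phi^2|\nabla v|^2 .
\]
In the first identity the terms at $x=0,L$ cancel by the definition of $h$. By density, for all $u$,
\begin{equation}\label{gst}
\min\big(\theta^2P_\kappa^{\pm1}\big)\,K\le\fq_\kappa[u]\le\max\big(\theta^2P_\kappa^{\pm1}\big)\,K,
\end{equation}
where the extrema are taken over the strip and both signs.

\begin{proof}[Proof of Theorem \ref{t:red}]
Constants depend only on $a$, except in the last step. Recall that $\kappa\le\zeta$.

\emph{Step 1: expansion of the form.} The last statement of Lemma \ref{l:gs} gives $F=1+O(\zeta^2)$. Since $\theta=F+\psi^\perp/\phi$, the bounds \eqref{quot} and \eqref{gs1} show that
\[
\theta=1+O(\zeta)\ \text{ everywhere},\qquad |\theta-1|+|\nabla\theta|\le C\kappa\ \text{ for }x\in I_j .
\]
Hence
\begin{equation}\label{norm}
\fq_\kappa[u]=(1+O(\zeta))K,\qquad \|u\|_\rho^2=(1+O(\zeta))\big(\|f\|^2+\|W\|^2\big).
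\end{equation}
Next, $\fq_\rho[u]-\fq_\kappa[u]=\int_0^L\ft(u,u)\di x$ with $\tilde\rho_j=\kappa$ and $\Lambda=\lper(\kappa)$. We apply Lemma \ref{l:cross} with $F_i=f$ and $v_i=(\theta-1)f\phi+\theta W$. With remainders measured in $L_2(I_j)$,
\[
f=f_j+O(K_j^{1/2}),\qquad n_i=O\big(K_j^{1/2}+\kappa|f_j|\big).
\]
Since $u=f\psi+\theta W$, formula \eqref{gs2} gives in the same sense
\[
(u,\phi')=-\kappa f_j\,(\cR_l^\per g'')(\cdot-jl)+(W,\phi')+O\big(\kappa K_j^{1/2}+\kappa^2|f_j|\big).
\]
Therefore
\[
\int_{I_j}\ft(u,u)\di x=\eps_j\Big[2\kappa\sigma f_j^2-2f_j\big\la g_j'',(W,\phi')\big\ra+O(K_j+\kappa^2f_j^2)\Big].
\]
Put $\ell(W):=\sum_j\eps_jf_j\la g_j'',(W,\phi')\ra$. Summation over $j$ yields
\begin{equation}\label{exp}
\big|\fq_\rho[u]-\big(K+2\sigma V-2\ell(W)\big)\big|\le C_1\zeta(K+V).
\end{equation}

\emph{Step 2: the higher modes.} Write $W=\sum_{k\ge2}W_k(x)\sqrt{2/\pi}\sin ky$. Then
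\[
D[W]=\sum_k\big(\|W_k'\|^2+(k^2-1)\|W_k\|^2\big),\qquad (W,\phi')=\sum_n\sqrt{w_n}\,W_{2n}.
\]
Maximizing in each mode and using \eqref{B}, we find for fixed $f$
\begin{equation}\label{max}
\max_W\big(2\ell(W)-D[W]\big)=\fb:=\sum_{j,k}B_{jk}\eps_j\eps_kf_jf_k,\qquad 0\le\fb\le\nu V .
\end{equation}
The maximizer $W^f$ satisfies $D[W^f]=\fb$. By scaling, $2\ell(W)\le tD[W]+\fb/t$ for all $t>0$. Note that $\fe_s[f]=\|f'\|^2+(2\sigma+s)V-\fb$, and that the choice $f=1$ gives
\begin{equation}\label{const}
\cE_s\le(2\sigma+s)S,\qquad S\le\kappa^2/l .
\end{equation}

\emph{Step 3: lower bound.} Take $t=1-(C_1+1)\zeta$. For large $C$, \eqref{exp} and \eqref{max} imply
\[
\fq_\rho[u]\ge(1-C_1\zeta)\,\fe_{-C\zeta}[f]+\zeta D[W]\ge(1-C_1\zeta)\,\cE_{-C\zeta}\big(\|f\|^2+\|W\|^2\big).
\]
The second inequality uses $D[W]\ge3\|W\|^2$ and $\cE_{-C\zeta}\le3\zeta$, which holds by \eqref{const} for small $\delta$. With \eqref{norm} this gives the left inequality in \eqref{red}.

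\emph{Step 4: upper bound.} Let $f$ be a normalized minimizer for $\cE_{C\zeta}$, and $W=W^f$. For large $C$, \eqref{exp} and \eqref{max} imply
\[
\fq_\rho[u]\le\fe_0[f]+C_1\zeta\big(\|f'\|^2+\fb+V\big)\le(1+C_1\zeta)\,\cE_{C\zeta}.
\]
As $l\ge1$, we have $V\le2\kappa^2(1+\|f'\|^2)$. By \eqref{const}, $\|f'\|^2\le\cE_{C\zeta}+\fb\le O(\kappa^2)+\nu V$. Hence $V=O(\kappa^2)$ and $\|W^f\|^2\le\fb/3=O(\kappa^2)$. So $\|u\|_\rho^2=1+O(\zeta)$, and the right inequality in \eqref{red} follows. Both inequalities persist if $C$ is enlarged and $\delta$ is reduced so that $C\delta<1$.

\emph{Step 5: the case $\tau>0$.} By \eqref{max},
\begin{equation}\label{coerc}
\fe_0[f]\ge\|f'\|^2+\tau V .
\end{equation}
Thus $|\fe_s-\fe_0|\le(|s|/\tau)\,\fe_0$, and $\cE_{\pm C\zeta}=(1+O(\zeta/\tau))\,\cE_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(i) If $S=0$, then $\cE_0=0$. Let $S>0$. Since $V\ge SL\min_jf_j^2$, we have
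\[
\|f\|_\infty\le\big(V/(SL)\big)^{1/2}+L^{1/2}\|f'\| .
\]
By the Cauchy--Schwarz inequality, for every $t>0$,
\begin{equation}\label{poinc}
\|f\|^2\le L\|f\|_\infty^2\le\Big(\frac1{tS}+L^2\Big)\big(\|f'\|^2+tV\big).
\end{equation}
With $t=\tau$, \eqref{coerc} and \eqref{const} we obtain $\tau S/(1+\tau SL^2)\le\cE_0\le2\sigma S$. Theorem \ref{t:red} now gives \eqref{main}. The bound \eqref{linear} follows because $SL^2\le\zeta^2N^2$.

(ii) For $N=1$ and $\rho_0=0$ we have $B_{00}=\nu$, and $f=1$ gives $\cE_s\le(\tau+s)S$. For $N\ge2$ let $n:=\lfloor N/2\rfloor$. Take $\rho_j=0$ for $j<n$ and $\rho_j=\kappa$ otherwise, so that $SL^2\ge\zeta^2N^2/3$. A function which is zero on $[0,nl]$ and a quarter of a sine wave on $[nl,L]$ gives $\cE_s\le\pi^2/L^2$. Both claims now follow from \eqref{red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
(i) Constants may depend on everything except $N$ and $\rho$. Consider one cell with amplitude $r=\kappa-\eps$. We have $\fq_\kappa[u]\ge cK$ by \eqref{gst}, and
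\[
|\fq_r[u]-\fq_\kappa[u]|\le C\eps\|u\|_{H^1}^2\le C\eps\big(K+\|u\|^2\big).
\]
So there is $\eps_0>0$ such that $\fq_r[u]\ge cK-C\eps\|u\|^2$ for $\eps\le\eps_0$. For $\eps\ge\eps_0$ an inequality of the same form follows from ellipticity and the trace inequality. By hypothesis, also $\fq_r[u]\ge c\eps\|u\|^2$. A convex combination of the two bounds, together with $f(0)^2\le C(K+\|u\|^2)$, gives
\[
\fq_r[u]\ge c\big(K+\eps\|u\|^2\big)\ge c'\big(K+\kappa\eps f(0)^2\big).
\]
The form $\fq_\rho$ is the sum of the forms of the cells. Hence $\fq_\rho[u]\ge c'(\|f'\|^2+V+3\|W\|^2)$. The claim follows from \eqref{poinc} with $t=1$.

(ii) We ignore the normalization of $g$, which can be restored by rescaling the amplitudes. Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[10,\infty)$ and $0\le\chi'\le1/4$. Let $\kappa\ge2$, $R\ge\kappa^3$ and $a=l=120R$. Define $g\ge0$ on $[0,a]$ by $g(0)=0$, $g(a-x)=g(x)$ and
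\[
g'(x)=\chi(x/R)+\chi(x-20R)-2\chi(x/R-40),\qquad 0\le x\le60R .
\]
The graph of $rg$ has curvature $\varkappa_r=rg''(1+r^2g'^2)^{-3/2}$, and $P_r=(1+r^2g'^2)^{1/2}(1-y\varkappa_r)$. On $[20R,20R+10]$ and on its mirror image we have $|g'|\ge1$, so $|\varkappa_r|\le1/(4+4r^2)$. Elsewhere $|\varkappa_r|\le r/(2R)$. Thus $\kappa$ is admissible and $|\varkappa_\kappa|\le1/(2\kappa^2)$. Dropping the term with $u_x^2$, we get $\lper(\kappa)\ge1-\pi\kappa^{-2}$.

A strip which is not straight, but is straight outside a bounded set, has spectrum below the threshold $1$ \cite{GJ,DE}. Apply this to the strip along a graph of slope $1+\chi$. It carries a compactly supported function with Rayleigh quotient $1-c<1$. For large $R$ this function fits into the cell with amplitude $r=1$, so $\lper(1)\le1-c$. Choose first $\kappa$ with $\pi\kappa^{-2}<c$, and then $R$.
\end{proof}

\section{The critical bump length: Proof of Theorem \ref{t:a}}\label{s:a}

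Put $d(g):=\la g'',\cR_a^\Dir g''\ra$, which is positive unless $g=0$. Split $g=g_++g_-$ into its even and odd parts with respect to $a/2$. On $[0,a]$ write
\[
g_-=\sum_{m\ge1}\hat g_m\sqrt{2/a}\,\sin k_mx,\qquad \xi_m:=\hat g_mk_m\Gamma(k_m)^{1/2}.
\]
The operator $\cR_a^\Dir$ commutes with the reflection and is diagonal in the sine basis. Hence
\begin{equation}\label{d}
d(g)=d(g_+)+\|\xi\|^2 .
\end{equation}
The next lemma shows that the worst case is an odd profile with $l=a$.

\begin{lemma}\label{l:tau}
For all $l\ge a$ we have $\tau\ge d(g_+)+\|\xi\|^2-\|T(a)\xi\|^2$, with equality if $l=a$ and $g_+=0$. In the three cases of Theorem \ref{t:a}\,\textup{(iii)}, $\tau\ge d(g)$. If $g_+=0$, then
\begin{equation}\label{sigmas}
\sigma=\|\xi\|^2\ \text{ for }l=a,\qquad \sigma=\|\xi\|^2+\tfrac12\|T(a)\xi\|^2\ \text{ for }l=2a .
\end{equation}
\end{lemma}

\begin{proof}
Fix $q=q_n$. The periodic and Neumann Green functions of $-\mathrm d^2/\mathrm dx^2+q^2$ on $(0,l)$ are
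\[
\cG^\per(x,t)=\frac{\cosh q(l/2-|x-t|)}{2q\sinh(ql/2)},\qquad
\cG^\Neu=\cG^\per+\frac{\sinh q(x-l/2)\,\sinh q(t-l/2)}{q\sinh ql}.
\]
Let $H_0,H_a$ solve $H''=q^2H$ on $[0,a]$ with boundary values $(1,0)$ and $(0,1)$. Let $\cG$ be either of the two kernels. On $[0,a]^2$, the difference between $\cG$ and the Dirichlet Green function of $(0,a)$ solves the homogeneous equation in each variable. So it equals $\sum_{i,i'\in\{0,a\}}H_i(x)\cG(i,i')H_{i'}(t)$. Put
\[
\alpha_\pm:=\la g'',H_0\pm H_a\ra=q^2\la g,H_0\pm H_a\ra,\qquad X:=\tanh\frac{qa}2,\qquad Y:=\tanh\frac{q(l-a)}2 .
\]
These quantities depend on $n$. The addition theorems for $\sinh$ and $\cosh$ now give
\begin{equation}\label{sn}
\sigma=d(g)+\sum_n\frac{w_n}{2q_n}\,\frac{\alpha_+^2+XY\alpha_-^2}{X+Y},\qquad
\nu-\sigma=\sum_n\frac{w_n}{2q_n}\,\frac{(Y\alpha_++X\alpha_-)^2}{(X+Y)(1+XY)} .
\end{equation}
Consequently
\[
\tau=d(g)+\sum_n\frac{w_n}{2q_n}Z_n,\qquad
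Z_n:=\frac1{X+Y}\Big(\alpha_+^2+XY\alpha_-^2-\frac{(Y\alpha_++X\alpha_-)^2}{1+XY}\Big).
\]
For every $t>0$ the Cauchy--Schwarz inequality yields
\begin{equation}\label{cs}
(Y\alpha_++X\alpha_-)^2\le(Y^2+X/t)(\alpha_+^2+tX\alpha_-^2).
\end{equation}
Take $t=X+2Y$. Then $Y^2+X/t\le1+XY$, because $(Y-X)(X+2Y)\le2$. It follows that $Z_n\ge-X\alpha_-^2$, with equality if $Y=\alpha_+=0$. The function $H_0-H_a$ is odd with respect to $a/2$, and $\int_0^a(H_0-H_a)\sin k_mx\di x=2k_m/(k_m^2+q^2)$. Comparison with \eqref{T} shows that
\begin{equation}\label{Txi}
\frac{w_n}{2q_n}X\alpha_-^2=(T(a)\xi)_n^2 .
\end{equation}
With \eqref{d} this proves the first claim. Formula \eqref{sigmas} follows from \eqref{sn} and \eqref{Txi} with $\alpha_+=0$ and $Y=0$ or $Y=X$.

It remains to show $Z_n\ge0$ in the three special cases. If $l\ge2a$, then $Y\ge X$. We use \eqref{cs} with $t=Y$ and note that
\[
1+XY-Y^2-X/Y=(Y-X)(1-Y^2)/Y\ge0 .
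\]
If $g$ has one sign or is even, then $|\alpha_-|\le|\alpha_+|$, since $H_0,H_a\ge0$. In that case
\[
(Y\alpha_++X\alpha_-)^2\le\big(|\alpha_+|+XY|\alpha_-|\big)^2\le(1+XY)(\alpha_+^2+XY\alpha_-^2),
\]
where the first step uses $(1-Y)(|\alpha_+|-X|\alpha_-|)\ge0$.
\end{proof}

\begin{lemma}\label{l:T}
The function $a\mapsto\|T(a)\|$ is continuous, strictly increasing and unbounded. Moreover $\|T(5)\|<1<\|T(2\pi)\|$.
\end{lemma}

\begin{proof}
Locally uniformly in $a>0$ we have $T_{nm}^2\le Cn(n^2+m^2)^{-2}$. So $T(a)$ is continuous in the Hilbert--Schmidt norm. Since $\Gamma(k)\le k^2/3$, the entry $T_{11}(a)$ tends to infinity with $a$.

\emph{Monotonicity.} The compact operator $TT^*$ has positive entries, so its norm is attained on a nonnegative vector. It therefore suffices to show that each entry increases strictly. Up to a positive factor which increases strictly with $a$, the entry $(TT^*)_{nn'}$ equals
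\[
\frac1a\sum_m\Psi(k_m^2),\qquad \Psi(s):=\frac1{(s+q_n^2)(s+q_{n'}^2)\,\Gamma(\sqrt s)} .
\]
The function $s\mapsto\Gamma(\sqrt s)$ is positive and has a completely monotone derivative. Hence its reciprocal, and then $\Psi$, is completely monotone. By Bernstein's theorem, $\Psi$ is a positive mixture of the functions $e^{-ts}$, $t>0$; see \cite[XIII.4]{F} for these facts. So it is enough to check that
\[
\Theta(u):=u\sum_{m\ge1}e^{-u^2m^2}=\frac{\sqrt\pi-u}2+\sqrt\pi\sum_{m\ge1}e^{-\pi^2m^2/u^2}
\]
decreases for $u>0$. Here the second expression comes from Poisson summation. For $u^2\ge1/2$ each term $ue^{-u^2m^2}$ decreases. For $u^2\le1/2$ the second expression gives $\Theta'(u)\le-\frac12+100\sum_mm^2e^{-2\pi^2m^2}<0$.

\emph{The value $a=5$.} We have $w_1q_1^3<3.75$, and $w_nq_n^3<3.36\,n$ for $n\ge2$. We use the telescoping bound familiar from Mathieu's series,
\[
\frac{8n}{(k^2+q_n^2)^2}\le\frac1{k^2+q_n^2-4n}-\frac1{k^2+q_n^2+4n},\qquad n\ge2 .
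\]
Together with $w_1>0.72$ and $w_2>0.115$ it gives
\[
\Omega(k):=\sum_n\frac{w_nq_n^3}{(k^2+q_n^2)^2}\le\frac{3.75}{(k^2+3)^2}+\frac{0.42}{k^2+7},\qquad
\Gamma(k)\ge\frac{0.72\,k^2}{k^2+3}+\frac{0.115\,k^2}{k^2+15}.
\]
For $k_m=2\pi m/5$ we get $\Omega(k_1)/\Gamma(k_1)<0.88$ and $\Omega(k_2)/\Gamma(k_2)<0.15$. For $m\ge3$ we have $\Gamma(k_m)>0.65$, and
\[
\sum_{m\ge3}\Omega(k_m)\le\sum_{m\ge3}\big(3.75\,k_m^{-4}+0.42\,k_m^{-2}\big)<0.135 .
\]
Hence $\|T(5)\|^2\le\frac45\sum_m\Omega(k_m)/\Gamma(k_m)<\frac45(0.88+0.15+0.21)<1$.

\emph{The value $a=2\pi$.} Now $k_m=m$. Replacing $q_n^2$ by $35$ for $n\ge3$ and using $\sum w_n=1$, we find $\Gamma(1)<0.192$ and $\Gamma(2)<0.453$. Also $\tanh(\pi q_n)>0.9999$. So the upper left $3\times2$ block of $T(2\pi)$ is entrywise larger than
\[
\begin{pmatrix}0.88&0.32\\0.29&0.16\\0.15&0.09\end{pmatrix}.
\]
This matrix maps $(3,1)$, of squared length $10$, to $(2.96,1.03,0.54)$, of squared length greater than $10.1$.
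\end{proof}

\begin{proof}[Proof of Theorem \ref{t:a}]
Lemma \ref{l:T} gives the statements about $a_*$, and (iii) is part of Lemma \ref{l:tau}.

Let $a\le a_*$. The lower bound for $\tau$ in Lemma \ref{l:tau} does not depend on $l$, so we only need it to be positive. If $\xi=0$, it equals $d(g)>0$. Let $\xi\ne0$. Since $g_-'(0)=0$, we have $\sum_m\hat g_mk_m=0$, so $\xi$ has entries of both signs. All entries of $T(a)$ are positive. With $|\xi|:=(|\xi_m|)_m$ we conclude that $\|T(a)\xi\|<\|T(a)|\xi|\|\le\|\xi\|$. This proves (i), including the endpoint.

Let $l=a>a_*$. As $\Gamma(k_1)\le\Gamma(k_m)\le1$, the map $g_-\mapsto\xi$ is an isomorphism from the odd part of $H_0^1(0,a)$ onto $\ell^2(\NN)$. The odd functions in $C_0^\infty(0,a)$ therefore have a dense image. So there is an odd profile with $\|T(a)\xi\|>\|\xi\|$, and it has $\tau<0$ by Lemma \ref{l:tau}.

For large $a$ we can even achieve $\|T(a)\xi\|^2>2\|\xi\|^2$. The configuration $(\kappa,0)$ is the constant configuration for the period $2a$. By \eqref{second} and \eqref{sigmas},
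\[
\lambda^\circ((\kappa,0),2)-\lper(\kappa)=\frac{\kappa^2}{4a}\big(2\|\xi\|^2-\|T(a)\xi\|^2\big)+O(\kappa^3),
\]
which is negative for small $\kappa$. This proves (ii).
\end{proof}

\end{document}
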